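\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\n}{\natural}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\DGA}{\mathtt{DGA}_k}
\newcommand{\cDGA}{\mathtt{CDGA}_k}
\newcommand{\Poiss}{\mathtt{Poiss}_k}
\newcommand{\NCP}{\mathtt{NCPoiss}_k}
\newcommand{\Ho}{\mathtt{Ho}}

\begin{document}

\title[Derived Poisson structures and the Casimir operator]
{Derived Poisson Structures, Traces and the Casimir Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

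Let $A$ be an associative unital algebra over a field $k$ of characteristic
zero. Following Crawley-Boevey \cite{CB0,CB}, an \emph{$H_0$-Poisson structure}
on $A$ is a Lie bracket on $A_\n=A/[A,A]$ such that bracketing with any fixed
element is induced by a derivation of $A$. He proved that, for each
finite-dimensional vector space $V$, such a structure determines a Poisson
bracket on $k[\Rep_V(A)]^{\GL(V)}$ for which the trace is a Lie homomorphism.

Berest, Chen, Eshmatov and Ramadoss \cite{BCER} carried this result over to
derived representation schemes. Here one replaces $A$ by a cofibrant
differential graded (DG) resolution $R$ and forms the DG algebra $R_V$ of
functions on $\Rep_V(R)$. Its homology $\rH_\bullet(A,V)$ is the
\emph{representation homology} of $A$, and it receives trace maps
$(\Tr_V)_\bullet$ from cyclic homology \cite{BKR}. The DG version of an
$H_0$-Poisson structure on $R$, with bracket of degree $n$, is called a
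\emph{derived $n$-Poisson structure} on $A$. It induces a bracket
$\{-,-\}_\n$ on cyclic homology.

\begin{theorem}[cf.\ \cite{BCER}, Theorems 2 and 9]\label{T1}
Let $A$ carry a derived $n$-Poisson structure, given on the resolution $R$.
For every $V$, the algebra $\rH_\bullet(A,V)^{\GL(V)}$ has a graded $n$-Poisson
bracket such that
\begin{equation}\label{hom}
\{(\Tr_V)_\bullet\alpha,\,(\Tr_V)_\bullet\beta\}
=(\Tr_V)_\bullet\{\alpha,\beta\}_\n ,\qquad \alpha,\beta\in\HC_\bullet(A).
\end{equation}
It is induced by the unique DG $n$-Poisson bracket on $R_V^{\GL(V)}$ for which
the trace $R_\n\to R_V^{\GL(V)}$ preserves brackets.
\end{theorem}

This is a consequence of the main theorem of \cite{BCER} (Theorem 10, in
Section 3.2 there), which constructs the bracket on chains, functorially and
compatibly with homotopy. The purpose of this paper is to give a short proof of
that theorem, restated in full as Theorem~\ref{T2} below, starting from the
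definitions.

Theorem~\ref{T1} differs from the statement printed in \cite{BCER} in one
respect. It is asserted there that \eqref{hom} by itself determines the bracket
on homology. Read literally, that assertion is false, and we give a
counterexample. Uniqueness holds on chains, which is also what the argument of
\cite{BCER} establishes.

We now explain what is simplified. The substantial input in \cite{CB,BCER} is
that traces generate the invariants. This is Procesi's theorem \cite{P}, whose
DG version is imported in \cite{BCER} from \cite{BR}. The standard route to it
uses linear reductivity of $\GL(V)$ to pass to a free algebra, and then the
first fundamental theorem of invariant theory (equivalently, Schur--Weyl
duality). Reductivity is also the usual reason why invariants commute with
homology. We replace all of this by one identity, formula \eqref{cas}: on
products of $m$ matrix entries, the Casimir operator acts by a positive definite
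matrix, modulo shorter products. Thus no theorem of invariant theory or
representation theory is used. The rest of the proof consists of checking
identities on generators. It does not need the free Poisson algebra on $A_\n$,
or the results of \cite{BKR} on polyderivations and homotopies, that are used
in \cite{BCER}.

Several of the ideas have precedents. Our construction of the bracket
(Proposition~\ref{P1}) is a graded rearrangement of Crawley-Boevey's argument
\cite[Section 2]{CB0}. Projecting onto invariants by a polynomial in the Casimir
operator is a classical device (see \cite[Section 4.5]{DK}). The work closest to
our key Lemma~\ref{L1} is that of Dahlqvist \cite{D}. Building on L\'evy
\cite{Le}, he splits the Casimir operator on mixed tensors into transpositions
and contractions, and derives the first fundamental theorem from the long-time
limit of Brownian motion on the unitary group. Lemma~\ref{L1} is a finite
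algebraic counterpart of this mechanism. It takes place directly in the DG
algebra of functions on $\Rep_V(A)$, which is why no integration, limit or
reduction to the free case is needed.

The plan of the paper is the following. Section~\ref{S2} recalls the
representation functor and proves the key lemma. Section~\ref{S3} states and
proves the main theorem and deduces Theorem~\ref{T1}. Section~\ref{S4}, on which
nothing else depends, contains the counterexample. We do not discuss the
separate $P_\infty$ version in \cite[Section 4]{BCER}.

\section{The Representation Functor and Its Invariants}\label{S2}

In this section we show that traces generate the invariants and that invariants
commute with homology.

\subsection{Representation algebras}
We write $\DGA$ and $\cDGA$ for the categories of unital associative and of
graded commutative DG algebras, with differentials of degree $-1$. Commutators
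and derivations are graded, and elements appearing in formulas are homogeneous.
Fix $V=k^N$ with $N\ge1$, and let $e_{pq}$ be the matrix units.

For $A\in\DGA$, let $A_V\in\cDGA$ be generated by symbols $a_{ij}$
($a\in A$, $1\le i,j\le N$), linear in $a$ and of degree $|a|$, with
\begin{equation}\label{rel}
(ab)_{ij}=\sum_q a_{iq}b_{qj},\qquad 1_{ij}=\delta_{ij},\qquad
d(a_{ij})=(da)_{ij}.
\end{equation}
It represents the functor
$B\mapsto\mathrm{Hom}_{\DGA}(A,B\otimes\mathrm{End}\,V)$ on $\cDGA$, so it is
the algebra denoted $A_V$ in \cite{BKR,BCER}. Put $\pi(a)=(a_{ij})$. An element
$g\in\GL(V)$ acts on $A_V$ by $\pi(a)\mapsto g^{-1}\pi(a)g$, and $A_V^{\GL}$
denotes the invariants. Here and below, operators on $A_V$ are applied to
matrices entry by entry.

Differentiating the action of $1-\lambda e_{pq}$ at $\lambda=0$ gives
derivations $\xi_{pq}$ of $A_V$, of degree zero, with
$\xi_{pq}\pi(a)=[e_{pq},\pi(a)]$. They commute with $d$, and they annihilate
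invariant elements and invariant homology classes. The same is therefore true of
the \emph{Casimir operator}
\[
\Delta=\sum_{p,q}\xi_{pq}\xi_{qp}.
\]

\subsection{Traces}
By \eqref{rel}, the formula $\Tr(a)=\sum_i a_{ii}$ defines a map of complexes
$\Tr:A_\n\to A_V^{\GL}$. Let $T\subseteq A_V^{\GL}$ be the subalgebra generated
by its image.

\begin{lemma}\label{L1}
For every $f\in A_V$ there is a polynomial $\rho\in\Q[\lambda]$ such that
$\rho(0)=1$ and $\rho(\Delta)f\in T$.
\end{lemma}

\begin{proof}
Let $F_m$ be the $T$-span of the products of at most $m$ symbols $a_{ij}$. Then
$F_0=T$ and $\bigcup_m F_m=A_V$. The operator $\Delta$ is $T$-linear and
preserves each $F_m$. It suffices to find, for each $m\ge1$, a polynomial
$\chi_m\in\Q[\lambda]$ with
\[
\chi_m(0)\ne0,\qquad \chi_m(\Delta)F_m\subseteq F_{m-1},
\]
since for $f\in F_m$ we can then take $\rho=\prod_{j=1}^m\chi_j/\chi_j(0)$.

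Let $e_{pq}^{(r)}$ be the matrix of $e_{pq}$ acting on the $r$-th factor of
$(\Q^N)^{\otimes m}$, and put
\[
E_{pq}=\sum_{r=1}^m e^{(r)}_{pq},\qquad C=\sum_{p,q}E_{pq}E_{qp}.
\]
Since $E_{qp}$ is the transpose of $E_{pq}$ and $\sum_pE_{pp}=m\cdot\id$, the
rational symmetric matrix $C$ is positive definite. The eigenvalues of the
operator $K(X)=CX+XC$ on $N^m\times N^m$ matrices are sums of two eigenvalues of
$C$, so they are positive. Let $\chi_m$ be the characteristic polynomial of $K$.
Then $\chi_m(0)\ne0$.

Given $a^1,\dots,a^m\in A$, let $M=\pi(a^1)\otimes\dots\otimes\pi(a^m)$ be the
matrix with entries $M_{IJ}=a^1_{i_1j_1}\cdots a^m_{i_mj_m}$. The Leibniz rule
gives $\xi_{pq}M=[E_{pq},M]$. Hence
\begin{equation}\label{cas}
\Delta M=\sum_{p,q}\,[E_{qp},[E_{pq},M]]
=K(M)-2\sum_{r,s}\ \sum_{p,q}e^{(r)}_{pq}\,M\,e^{(s)}_{qp}.
\end{equation}
For fixed $r,s$, the $(I,J)$ entry of the inner sum is $\delta_{i_rj_s}$ times
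the element obtained from $M_{IJ}$ by replacing both $i_r$ and $j_s$ by $q$ and
summing over $q$. If $r=s$, this turns one factor into $\Tr(a^r)$. If $r\ne s$,
it merges two factors into one,
\[
\sum_q a^s_{i_sq}\,a^r_{qj_r}=(a^sa^r)_{i_sj_r},
\]
after a reordering whose sign does not depend on $q$. In both cases the entry
lies in $F_{m-1}$.

Thus $\Delta M\equiv K(M)$ modulo $F_{m-1}$. As $K$ only takes rational linear
combinations of entries, it commutes with $\Delta$ and preserves matrices over
$F_{m-1}$. So $\chi_m(\Delta)M\equiv\chi_m(K)(M)=0$ by the Cayley--Hamilton
theorem. The entries of the matrices $M$ span $F_m/F_{m-1}$ over $T$, and the
lemma follows.
\end{proof}

\begin{corollary}[cf.\ \cite{P,BR,BKR}]\label{C1}
For every $A\in\DGA$, we have $A_V^{\GL}=T$, and the natural map
$\rH_\bullet(A_V^{\GL})\to\rH_\bullet(A_V)^{\GL}$ is an isomorphism.
\end{corollary}

\begin{proof}
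If $f$ is invariant, then $f=\rho(\Delta)f\in T$. If $f$ is a cycle with
invariant class, the same class is represented by the cycle
$\rho(\Delta)f\in T$. If $f\in T$ and $f=dg$, choose $\rho$ for $g$; then
$f=\rho(\Delta)f=d(\rho(\Delta)g)$ is a boundary in $T$.
\end{proof}

\section{NC Poisson Structures and Brackets on Invariants}\label{S3}

We recall the definitions of \cite[Section 3]{BCER}, state the main theorem, and
prove it for all shifts $n$ at once. The unshifted case is $n=0$.

\subsection{Definitions}\label{defs}
Fix $n\in\mathbb Z$ and write $\|a\|=|a|+n$. A \emph{Lie bracket} on a complex
is a bilinear operation of degree $n$ such that
\begin{gather*}
[a,b]=-(-1)^{\|a\|\|b\|}[b,a],\qquad d[a,b]=[da,b]+(-1)^{\|a\|}[a,db],\\
[a,[b,c]]=[[a,b],c]+(-1)^{\|a\|\|b\|}[b,[a,c]].
\end{gather*}
A \emph{Poisson bracket} on $P\in\cDGA$ is a Lie bracket for which each
$\{f,-\}$ is a derivation of degree $\|f\|$. These algebras form a category
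$\Poiss$.

An \emph{NC Poisson structure} on $A\in\DGA$ is a Lie bracket on $A_\n$ for
which each $[a,-]$ is induced by a derivation of $A$ of degree $\|a\|$. (In
\cite{BCER} the adjoint representation is required to factor through the
derivations of $A$ modulo those with image in $[A,A]$. This is the same
condition, because that quotient acts faithfully on $A_\n$.) The morphisms of
the category $\NCP$ are the DG algebra maps $f$ for which $f_\n$ preserves
brackets.

Let $\Omega$ be the algebra of polynomial differential forms on the line, with
evaluations $\ev_0,\ev_1:\Omega\to k$. Poisson and NC Poisson structures extend
$\Omega$-bilinearly from $B$ to $B\otimes\Omega$; note that
$(B\otimes\Omega)_\n=B_\n\otimes\Omega$. In each of our four categories, a
\emph{homotopy} is a morphism $h:A\to B\otimes\Omega$, and its \emph{ends} are
$\ev_0h$ and $\ev_1h$. The category $\Ho^*(\NCP)$ consists of the NC Poisson
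algebras that are cofibrant in $\DGA$, with the two ends of each homotopy
identified. The symbol $\Ho$ denotes localization at quasi-isomorphisms. The
derived functor $\bL(-)_V^{\GL}:\Ho(\DGA)\to\Ho(\cDGA)$ of \cite{BKR} is given
by $(-)_V^{\GL}$ on cofibrant algebras and on morphisms between them.

Finally, let $R$ be a cofibrant resolution of an algebra $A$, with an NC Poisson
structure. As in \cite{BCER}, the bracket $\{-,-\}_\n$ and the traces
$(\Tr_V)_\bullet$ on cyclic homology are those induced on $\rH_\bullet(R_\n)$ by
$[-,-]$ and $\Tr$.\footnote{By \cite{FT}, the complex $R_\n/k\cdot1$ computes
reduced cyclic homology, so $\rH_\bullet(R_\n)$ differs from Connes'
$\HC_\bullet(A)$ only by a contribution of the ground field. The distinction is
suppressed in \cite{BCER} and does not affect the proof. The traces factor
through the natural map $\HC_\bullet(A)\to\rH_\bullet(R_\n)$, so \eqref{hom}
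holds for any bracket on $\HC_\bullet(A)$ that this map preserves.}

\subsection{The main theorem}

\begin{theorem}[\cite{BCER}, Theorem 10]\label{T2}
$(a)$ For $A\in\NCP$, there is a unique Poisson bracket on $A_V^{\GL}$ with
$\{\Tr\,a,\Tr\,b\}=\Tr\,[a,b]$ for all $a,b\in A_\n$. These brackets make
$(-)_V^{\GL}$ a functor $\NCP\to\Poiss$, lifting the functor
$(-)_V^{\GL}:\DGA\to\cDGA$.

$(b)$ This lift induces a functor $\bL^*(-)_V^{\GL}$ on $\Ho^*(\NCP)$, and the
following square commutes, where the vertical functors forget the brackets:
\[
\begin{CD}
\Ho^*(\NCP) @>{\bL^*(-)_V^{\GL}}>> \Ho(\Poiss)\\
@VVV @VVV\\
\Ho(\DGA) @>{\bL(-)_V^{\GL}}>> \Ho(\cDGA).
\end{CD}
\]
\end{theorem}

We first isolate the formal part of the argument.

\subsubsection{Extending a bracket from generators}

\begin{proposition}\label{P1}
Let $L$ be a complex with a Lie bracket, let $P\in\cDGA$, and let $\tau:L\to P$
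be a map of complexes whose image generates $P$. Suppose that for each $a\in L$
there is a derivation $D_a$ of $P$, of degree $\|a\|$, with
$D_a(\tau b)=\tau[a,b]$ for all $b\in L$.

$(i)$ There is a unique Poisson bracket on $P$ for which $\tau$ preserves
brackets.

$(ii)$ A DG algebra map $\phi$ from $P$ to an object of $\Poiss$ preserves
brackets if $\phi\tau$ does.
\end{proposition}

\begin{proof}
For a homogeneous linear map $D:P\to P$, put
$\tilde D(f)=-(-1)^{|D|\,\|f\|}D(f)$. By graded commutativity, $D$ is a
derivation if and only if
\begin{equation}\label{left}
\tilde D(fg)=f\,\tilde D(g)+(-1)^{|f||g|}g\,\tilde D(f).
\end{equation}
We claim that for each $f\in P$ there is a derivation $X_f$ of degree $\|f\|$
such that
\begin{equation}\label{ham}
X_f(\tau b)=\tilde D_b(f)\qquad\text{for all } b\in L .
\end{equation}
Indeed, we can take $X_1=0$ and, by skew-symmetry in $L$, $X_{\tau a}=D_a$. The
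elements admitting such a derivation are closed under linear combinations. They
are also closed under products, since by \eqref{left} we can take
\begin{equation}\label{prod}
X_{fg}=fX_g+(-1)^{|f||g|}gX_f .
\end{equation}
This proves the claim. Since \eqref{ham} prescribes $X_f$ on generators, $X_f$
is unique and depends linearly on $f$.

Set $\{f,g\}=X_f(g)$, so that $\{\tau a,\tau b\}=\tau[a,b]$. By \eqref{prod} and
\eqref{left}, the map $g\mapsto-(-1)^{\|f\|\|g\|}X_g(f)$ is a derivation of
degree $\|f\|$. By \eqref{ham} it agrees with $X_f$ on generators, hence
everywhere. So the bracket is skew-symmetric.

Compatibility with $d$, the Jacobi identity and $(ii)$ assert, respectively, the
vanishing of
\[
\bigl([d,X_f]-X_{df}\bigr)(g),\qquad
\bigl([X_f,X_g]-X_{\{f,g\}}\bigr)(h),\qquad
\phi\{f,g\}-\{\phi f,\phi g\}.
\]
Each expression is a derivation in its last argument (along $\phi$, for the
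third). By skew-symmetry, permuting the arguments changes it only by a sign. By
hypothesis, it vanishes when all arguments lie in $\tau(L)$. Freeing the
arguments one at a time, we see that it vanishes identically. Uniqueness in
$(i)$ is the case $\phi=\id$ of $(ii)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{T2}}\mbox{}

\emph{Step 1: objects.} Let $a\in A_\n$, and let $\partial$ be a derivation of
$A$ inducing $[a,-]$. The rule $b_{ij}\mapsto(\partial b)_{ij}$ respects the
first two relations in \eqref{rel}, by the Leibniz rule for $\partial$. So it
defines a derivation $D_a$ of $A_V$, and $D_a(\Tr\,b)=\Tr\,[a,b]$. In particular
$D_a$ preserves $T$, which is $A_V^{\GL}$ by Corollary~\ref{C1}.
Proposition~\ref{P1}$(i)$, with $\tau=\Tr$, gives the bracket and its
uniqueness.

\emph{Step 2: morphisms and homotopies.} Let $S$ be $k$ or $\Omega$, and let
$h:A\to B\otimes S$ be a DG algebra map. Write
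$(b\otimes s)_{ij}=b_{ij}\otimes s$. By \eqref{rel}, the rule
$a_{ij}\mapsto h(a)_{ij}$ defines a DG algebra map $h_V:A_V\to B_V\otimes S$,
and
\[
h_V\circ\Tr=(\Tr\otimes\id)\circ h_\n .
\]
By Corollary~\ref{C1}, $h_V$ restricts to a map
$h_V^{\GL}:A_V^{\GL}\to B_V^{\GL}\otimes S$. If $h$ is a morphism in $\NCP$, the
right-hand side above preserves brackets. Then so does $h_V^{\GL}$, by
Proposition~\ref{P1}$(ii)$. For $S=k$ this completes $(a)$. For $S=\Omega$ it
shows that a homotopy with ends $f,g$ yields a homotopy with ends
$f_V^{\GL},g_V^{\GL}$.

\emph{Step 3: homotopy categories.} In each of $\DGA$, $\cDGA$ and $\Poiss$, the
two evaluations $B\otimes\Omega\to B$ are left inverses of the same
quasi-isomorphism $B\to B\otimes\Omega$. They therefore become equal in $\Ho$,
and so do the ends of any homotopy. Together with Step 2, this shows that the
top and left functors in $(b)$ are well defined. The objects of $\Ho^*(\NCP)$
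are cofibrant, so both routes around the square send $A$ to $A_V^{\GL}$ and the
class of $f$ to the class of $f_V^{\GL}$. This proves $(b)$. \qed

\subsubsection{Proof of Theorem~\ref{T1}}
Apply Theorem~\ref{T2}$(a)$ to $R$ and pass to homology. By
Corollary~\ref{C1}, $\rH_\bullet(R_V^{\GL})=\rH_\bullet(A,V)^{\GL(V)}$. On
cycles of $R_\n$, the identity $\{\Tr\,a,\Tr\,b\}=\Tr\,[a,b]$ gives
\eqref{hom}. \qed

\subsection{Remark}
The statement of Theorem~\ref{T2}$(b)$ presupposes that $\bL(-)_V^{\GL}$ exists.
This too follows from the argument above. Every object $B$ of $\DGA$ is fibrant,
and $B\otimes\Omega$ is a good path object for it. By Whitehead's theorem for
model categories \cite[Section 4]{DS}, a quasi-isomorphism between cofibrant
algebras is therefore invertible up to homotopy in the sense of
Section~\ref{defs}. Steps 2 and 3, with the brackets ignored, show that
$(-)_V^{\GL}$ sends it to an isomorphism in $\Ho(\cDGA)$. This is the standard
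criterion for the existence of a left derived functor \cite[Section 9]{DS}.

\section{Non-uniqueness on Homology}\label{S4}

Berest and Ramadoss \cite{BR} showed that traces need not generate
$\rH_\bullet(A,V)^{\GL(V)}$. In this section we show that they need not
determine the bracket either.

\begin{proposition}\label{P2}
Let $A=k\langle x,y,z\rangle/(xy,xz)$, with the zero derived Poisson structure
($n=0$), and let $V=k$. Then two distinct graded Poisson brackets on
$\rH_\bullet(A,V)^{\GL(V)}$ satisfy \eqref{hom}.
\end{proposition}

\begin{proof}
Let $R=k\langle x,y,z,s,t\rangle$, with $x,y,z$ in degree $0$, $s,t$ in degree
$1$, and $ds=xy$, $dt=xz$. The substitution $s\mapsto xy$, $t\mapsto xz$ assigns
to each monomial a word in $x,y,z$, and the complex $R$ splits as a direct sum
over these words. Occurrences of $xy$ and $xz$ in a word never overlap. If there
are $r$ of them, the corresponding summand is the $r$-th tensor power of the
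acyclic complex $k\xrightarrow{\sim}k$. Hence $R\to A$ is a quasi-isomorphism.
Since $R$ is free as a graded algebra and non-negatively graded, it is a
cofibrant resolution.

The group $\GL(V)$ acts trivially on $R_V=k[x,y,z]\otimes\Lambda(s,t)$. The
cycles of degree $1$ are the multiples of $u=zs-yt$, and $d(st)=-xu$. So the
homology $H=\rH_\bullet(A,V)$ is
\[
H_0=k[x,y,z]/(xy,xz),\qquad H_1=k[y,z]\,u,\qquad H_i=0\quad(i\ge2).
\]

Define the weight of a monomial to be the number of its letters equal to $x$,
$s$ or $t$. Both $d$ and $\Tr$ preserve weight, and $H_1$ is concentrated in
weight one. The weight one part of $R_\n$ has basis $xw,\,sw,\,tw$, where $w$
runs over the words in $y,z$. There $d(sw)=xyw$ and $d(tw)=xzw$ are distinct
basis elements, so $\rH_1(R_\n)$ vanishes in weight one. It follows that all
traces lie in $H_0$.

Now let $\ell$ be the grading of $H$ in which $x,y,z$ have degree $1$ and $s,t$
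have degree $2$. For bihomogeneous $f,g\in H$, define a bracket of the familiar
log-canonical form by
\[
\{f,g\}=\omega(f,g)\,fg,\qquad \omega(f,g)=|f|\,\ell(g)-\ell(f)\,|g| .
\]
Since $\omega$ is antisymmetric and additive in each bidegree, this bracket is
graded skew-symmetric and satisfies the Leibniz rule. The Jacobi identity holds
because
\[
\{f,\{g,h\}\}-(-1)^{|f||g|}\{g,\{f,h\}\}
=\omega(f,g)\bigl(\omega(f,h)+\omega(g,h)\bigr)fgh=\{\{f,g\},h\}.
\]
The bracket vanishes on $H_0\times H_0$, so it satisfies \eqref{hom}, as does
the zero bracket. The two differ, since $\{u,y\}=yu\ne0$.
\end{proof}

\end{document}
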